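\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[all]{xy}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\et}{\mathsf t}\newcommand{\eb}{\mathsf b}
\newcommand{\el}{\mathsf l}\newcommand{\er}{\mathsf r}
\newcommand{\nw}{\mathrm{nw}}\newcommand{\nea}{\mathrm{ne}}
\newcommand{\sw}{\mathrm{sw}}\newcommand{\se}{\mathrm{se}}
\newcommand{\vv}{\mathrm v}\newcommand{\hh}{\mathrm h}
\newcommand{\cM}{\mathcal M}\newcommand{\cH}{\mathcal H}
\newcommand{\cK}{\mathcal K}\newcommand{\cG}{\mathcal G}
\newcommand{\cC}{\mathcal C}\newcommand{\cF}{\mathcal F}
\newcommand{\cN}{\mathcal N}\newcommand{\fN}{\mathfrak N}
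\newcommand{\fb}{\mathfrak b}\newcommand{\fc}{\mathfrak c}
\newcommand{\dn}{\mathsf n}\newcommand{\df}{\mathsf f}
\newcommand{\rt}[2]{\mathbin{{}_{#1}\otimes_{#2}}}
\DeclareMathOperator{\VN}{VN}
\DeclareMathOperator{\Op}{Op}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\rk}{rk}

\begin{document}

\title[Double Lie groupoids and measured quantum groupoids]{Double Lie groupoids\\ and measured quantum groupoids}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that the two von Neumann algebras of a double Lie groupoid are measured quantum groupoids in Pontryagin duality, with base the von Neumann algebra of the core. This quantizes the duality by which double Lie algebroids are defined, and extends the bicrossed product construction from matched pairs to arbitrary cores. We obtain a locally compact quantum group whenever the algebra of the core is a type I factor, and a measured quantum groupoid from every matched pair of finite-dimensional Lie algebras.
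\end{abstract}
\maketitle

\tableofcontents

\section{Introduction}

Matched pairs of Lie groups have both a classical and a quantum theory. Classically, a matched pair is a double Lie groupoid in which each square is determined by two adjacent edges \cite{Ma92}, and it produces two Poisson Lie groups in duality. By the bicrossed product construction \cite{Kac,Maj,BS93,VV}, it also produces two locally compact quantum groups in duality. The idea that double groupoids are the geometry behind quantum groups is one of the oldest motives for their study. It underlies the work of Lu and Weinstein \cite{LW} and of Zakrzewski \cite{Za} on symplectic double groupoids.

The classical theory extends to all double Lie groupoids. A double Lie groupoid $S$ has a \emph{core} $K$, a Lie groupoid which measures the failure of two edges to determine a square. Let $C$ be its Lie algebroid. Mackenzie proved that the duals of the two Lie algebroids of $S$ are Poisson groupoids in duality over $C^*$ \cite{Ma99}, and he based the definition of a double Lie algebroid on the resulting Lie bialgebroid \cite{Ma11}. Gracia-Saz, Jotz Lean, Mackenzie and Mehta \cite{GJMM} showed that, after a choice of splitting, this definition amounts to a matched pair of $2$-term representations up to homotopy. Ordinary matched pairs are the case $C=0$. This leaves the question of the quantum objects behind these Lie bialgebroids: is there a bicrossed product when the core does not vanish?

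To our knowledge, quantum groupoids have so far been attached to double groupoids under one of two restrictions. The first is that the core be trivial; this covers the constructions above and Vallin's extension to matched pairs of groupoids \cite{Va}. The second is that the double groupoid be finite. In that case Andruskiewitsch and Natale \cite{AN} construct a weak Hopf algebra, using weights which count the squares with a given corner. For general double Lie groupoids, Canez \cite{Ca} found a Hopf-like structure in the symplectic category, and Rom\'an and Villatoro \cite{RV} studied the compatibility of the two convolution products.

Our main result (Theorem \ref{main}) removes both restrictions. \emph{The von Neumann algebras of the two groupoid structures on $S$ are measured quantum groupoids in the sense of Lesieur \cite{Le}, over the von Neumann algebra of $K$, and each is the Pontryagin dual of the other.} No properness or unimodularity is assumed. The usual requirement that every corner be filled by a square is needed only almost everywhere.

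The difficulty is that a square can be cut into two squares in many ways, parametrized by the core. We divide by the core instead of summing over it. The tensor square of $L^2(S)$ over the algebra of $K$ is the $L^2$ space of a manifold of pairs of squares modulo $K$. Three squares in the shape of an L define a diffeomorphism between two such manifolds, and this diffeomorphism is the fundamental unitary. The Haar weights come from densities on the sides, the core and the base of the double Lie algebroid.

We draw three consequences. At the level of symbols, the coproduct is the multiplication of Mackenzie's Poisson groupoid (Proposition \ref{symbol}). If the algebra of the core is a type I factor, one obtains a locally compact quantum group (Corollary \ref{qg}). Thus a factorization of a Lie group into two subgroups can produce a quantum group even when the subgroups meet in positive dimension. Finally, \emph{every} matched pair of finite-dimensional Lie algebras gives rise to a measured quantum groupoid (Corollary \ref{mp}), whether or not it exponentiates to a matched pair of groups; see \cite{VV2} for the exponentiation problem. Apart from this last case, we do not address the integrability of double Lie algebroids.

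Several of our tools come from earlier work. Multiplicative unitaries given by point transformations are due to Baaj and Skandalis \cite{BS93,BS98}, and half-densities are used for matched pairs in \cite{Za,St}. The relation between bibundles and relative tensor products is studied by Landsman \cite{La}. The L-shaped configurations occur in the bar construction of Mehta and Tang \cite{MT}.

The paper is arranged as follows. Section \ref{s:back} recalls what is needed about double Lie groupoids and about operator algebras. Section \ref{s:main} contains the construction, the main theorem and its consequences. The theorem is proved in Section \ref{s:proof}.

\section{Background and notation}\label{s:back}

Manifolds are Hausdorff and second countable. A submersion pulls null sets back to null sets, and a null set in its domain meets almost every fibre in a null set; we use these facts freely. In a groupoid, $gg'$ is defined when $s(g)=t(g')$. The Lie algebroid is the kernel of $Ts$ along the units.

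\subsection{Double Lie groupoids and their cores}

\begin{definition}
A \textbf{double Lie groupoid} $(S;G,V;M)$ consists of Lie groupoids $G$ and $V$ over $M$ and two Lie groupoid structures $S_\vv=(S\rightrightarrows G)$ and $S_\hh=(S\rightrightarrows V)$, such that the structure maps of each are morphisms for the other and the double source map $S\to G\times_MV$ is a submersion. It is \textbf{full} if this map is surjective, and \textbf{almost full} if the complement of its image is null.
\end{definition}

Fullness is part of the definition in \cite{Ma92}. We draw $x\in S$ as a square
\[
\xymatrix{
\nw \ar@{}[dr]|{\textstyle x} & \nea\ar[l]_{\et x}\\
\sw\ar[u]^{\el x} & \se\ar[l]^{\eb x}\ar[u]_{\er x}}
\]
with $\et x,\eb x\in G$ and $\el x,\er x\in V$. The double source map is $(\eb,\er)$. The product in $S_\hh$ is $x|y$, defined if $\er x=\el y$. The product in $S_\vv$ is $x/y$, defined if $\eb x=\et y$. They satisfy $(x|y)/(x'|y')=(x/x')|(y/y')$. The units are $1_h$ for $h\in V$ and $1_g$ for $g\in G$, and the inverses are $x^\hh$ and $x^\vv$. The inversions permute the four corners, so any two adjacent edges could be used in the definition. The \textbf{transpose} $S^{\mathsf T}$ is obtained by exchanging the two directions.

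The \textbf{core} $K$ is the manifold of squares whose bottom and right edges are units \cite{BM}. Put $s(k)=\se(k)$ and $t(k)=\nw(k)$. If $s(k)=\nw(x)$, define
\begin{equation}\label{nw}
k\triangleright x=(k|1_{\et x})/x=(k/1_{\el x})|x .
\end{equation}
The product $k'k=k'\triangleright k$ makes $K$ a Lie groupoid over $M$, and $\triangleright$ is a left action on $S$. By reflection we get right actions with moment maps $\nea$ and $\sw$:
\[
x\triangleleft k=(k^{-1}\triangleright x^\hh)^\hh,\qquad
x\blacktriangleleft k=(k^{-1}\triangleright x^\vv)^\vv .
\]
By \eqref{nw}, each action is performed by attaching a square along either of the two edges at its corner, and the attached square depends only on $k$ and on that edge. Attachments on opposite sides commute. Hence the three actions commute with each other. Transposition preserves $K$ and $\triangleright$, and exchanges $\triangleleft$ and $\blacktriangleleft$.

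We call an action \textbf{principal} if it is free and proper and its moment map is a surjective submersion. If $\eb z=g_1g_2$, a \textbf{cut} of $z$ over $(g_1,g_2)$ is a factorization $z=z_1|z_2$ with $\eb z_i=g_i$. A cut exists if and only if some square has left edge $\el z$ and bottom edge $g_1$. This is an open condition, and cuts can locally be chosen smoothly.

\begin{lemma}\label{cuts}
The three actions of $K$ are principal. If $z_1|z_2$ is a cut of $z$, then the cuts of $z$ over the same pair of edges are exactly the factorizations
\[
z=(z_1\triangleleft k^{-1})|(k\triangleright z_2),\qquad s(k)=\nw(z_2).
\]
\end{lemma}

\begin{proof}
If $x$ and $x'$ have the same bottom and right edges, then $k=(x'/x^\vv)|1_{(\et x)^{-1}}$ is the only element of $K$ with $k\triangleright x=x'$, and it depends smoothly on $(x,x')$. So $\triangleright$ is principal, and its orbits are the fibres of $(\eb,\er)$. The other actions are its reflections.

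With $e=k/1_{\el z_2}$ we have $k\triangleright z_2=e|z_2$ and $z_1\triangleleft k^{-1}=z_1|e^\hh$, so the product is $z$. In any other cut the second factor has the same bottom and right edges as $z_2$, and it determines the first factor.
\end{proof}

\subsection{The dual Poisson groupoids}\label{ss:dual}

Let $A$, $B$ and $C$ be the Lie algebroids of $G$, $V$ and $K$. They are the sides and the core of the double Lie algebroid $D$ of $S$. Let $\Omega\to G$ be the Lie algebroid of $S_\vv$. Differentiating $k\mapsto k|1_g$ and $\er$ gives an exact sequence
\begin{equation}\label{coreseq}
0\longrightarrow C_{t(g)}\longrightarrow\Omega_g\overset{\er}{\longrightarrow}B_{s(g)}\longrightarrow0 .
\end{equation}
The horizontal product differentiates to a groupoid structure $\Omega\rightrightarrows B$, written $X_1|X_2$. The dual bundle is a groupoid $\Omega^*\rightrightarrows C^*$ with multiplication
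\begin{equation}\label{dualmult}
\langle\omega_1\omega_2,X_1|X_2\rangle=\langle\omega_1,X_1\rangle+\langle\omega_2,X_2\rangle .
\end{equation}
Covectors over composable arrows of $G$ are composable precisely when the right side vanishes for all pairs with $X_1|X_2=0$. With its linear Poisson structure, $\Omega^*$ is a Poisson groupoid. Up to signs, its Lie bialgebroid is the pair of duals of $D$, and the same construction for $S^{\mathsf T}$ gives a dual Poisson groupoid \cite{Ma99,Ma11}.

\subsection{The von Neumann algebra of a Lie groupoid}\label{ss:vn}

For a manifold $P$, let $L^2(P)$ be the Hilbert space of half-densities, and $\cC(P)$ the subspace of continuous ones with compact support. A \textbf{transformation} from $P$ to $P'$ is a diffeomorphism between open subsets. It induces a partial isometry $L^2(P)\to L^2(P')$, compatibly with composition. This operator does not change if the domain is shrunk by a null set. It is unitary if and only if the domain and the image are conull.

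Let $\cG\rightrightarrows X$ be a Lie groupoid with Lie algebroid $E$. For a local bisection $\fb$, write $\fb(x)$ for its element with source $x$. Left translation by $\fb$ induces a partial isometry $u_\fb$ of $L^2(\cG)$. These generate the von Neumann algebra $\VN(\cG)$. It contains $L^\infty(X)$, acting through $t$.

A \textbf{Haar datum} is a pair $(\mu,\lambda)$ of smooth positive densities on $TX$ and $E$. It gives right invariant measures $\lambda_x$ on the source fibres. We use the measure $\int\lambda_x\,d\mu(x)$ to identify half-densities on $\cG$ with functions. For $a\in\cC(\cG)$ put
\[
(\Op(a)\zeta)(g)=\int a(gg'^{-1})\zeta(g')\,d\lambda_{s(g)}(g').
\]
Then $\cC(\cG)$ is a left Hilbert algebra \cite{Hahn}, \cite[II.1]{Re}. Its modular conjugation $J$ is the inversion of $\cG$, acting on half-densities, followed by complex conjugation. Its modular operator is multiplication by a smooth cocycle $\delta\colon\cG\to\mathbb R_{>0}$.

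Its left von Neumann algebra is $\VN(\cG)$. Indeed, the $u_\fb$ commute with right convolutions. Conversely, if $a$ is supported in a chart foliated by bisections $\fb_\theta$, then
\begin{equation}\label{smear}
\Op(a)=\int u_{\fb_\theta}f_\theta\,d\theta\qquad\text{with } f_\theta\in C_c(X).
\end{equation}
In particular, the commutant $J\VN(\cG)J$ is generated by right translations by bisections.

The Hilbert algebra defines a normal semifinite faithful (n.s.f.) weight $\varphi$, with GNS map $\Lambda\colon\fN_\varphi\to L^2(\cG)$ and $\Lambda(\Op(a))=a$. A bisection acts on $X$, and on $E$ by conjugation, and the modular group is given by
\begin{equation}\label{modular}
\sigma^\varphi_\tau(u_\fb)=u_\fb\,(\delta\circ\fb)^{i\tau},\qquad
\delta\circ\fb=\frac{\fb^*\mu/\mu}{\fb^*\lambda/\lambda}.
\end{equation}
For $\eta\in\cC(\cG)$, let $\rho(\eta)$ be right convolution by $\eta$. We use two standard facts on Hilbert algebras \cite[VI.1, VII.2]{Ta}.
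\begin{enumerate}
\item[(H1)] Each $m\in\fN_\varphi$ is the strong limit of a bounded sequence $\Op(a_j)$ with $a_j\to\Lambda(m)$.
\item[(H2)] If $m\in\VN(\cG)$ and $\zeta\in L^2(\cG)$ satisfy $m\eta=\rho(\eta)\zeta$ for all $\eta\in\cC(\cG)$, then $m\in\fN_\varphi$ and $\Lambda(m)=\zeta$.
\end{enumerate}

\subsection{Relative tensor products}\label{ss:rel}

We follow \cite{Sa} and \cite[\S2]{En}. Let $N$ be a von Neumann algebra with an n.s.f.\ weight $\nu$. Let $\beta$ be a normal anti-representation of $N$ on $\cH_1$, and $\alpha$ a normal representation on $\cH_2$. A vector $\xi\in\cH_1$ is \textbf{$\beta$-bounded} if $J\Lambda(n)\mapsto\beta(n^*)\xi$ extends to a bounded operator $\Theta_\xi$. A vector $\eta\in\cH_2$ is \textbf{$\alpha$-bounded} if $\Lambda(n)\mapsto\alpha(n)\eta$ is bounded. The Hilbert space $\cH_1\rt\beta\alpha\cH_2$ is defined by the inner product
\[
\langle\xi\otimes\eta,\xi'\otimes\eta'\rangle=\langle\alpha(\Theta_{\xi'}^*\Theta_\xi)\eta,\eta'\rangle .
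\]
The vector $\xi\otimes\eta$ is defined as soon as one factor is bounded, and it is then continuous in the other. This gives bounded operators $\ell_\xi\colon\eta\mapsto\xi\otimes\eta$ and $r_\eta\colon\xi\mapsto\xi\otimes\eta$. There is a family of $\beta$-bounded vectors $\xi_i$ with $\sum_i\ell_{\xi_i}\ell_{\xi_i}^*=1$.

For groupoid algebras these products have a geometric description. Let $Y\subset P$ be a submanifold with normal bundle $\cN$, and let $\pi\colon Y\to P'$ be a submersion with $\cF=\ker T\pi$. Along $Y$, a half-density on $P$ is a section of $|\cF|^{1/2}\otimes\pi^*|TP'|^{1/2}\otimes|\cN|^{1/2}$. So positive densities $\dn$ on $\cN$ and $\df$ on $\cF$ define an operation
\begin{equation}\label{push}
\xi\longmapsto\int_\pi\xi|_Y\;\df^{1/2}\,\dn^{-1/2}
\end{equation}
from half-densities on $P$ to half-densities on $P'$.

Fix a Haar datum $(\mu,\lambda)$ for $\cG$. Let $P$ and $Q$ be right and left principal $\cG$-manifolds, and let $P\times_\cG Q$ be the quotient of $P\times_XQ$ by $(p,q)\sim(pg^{-1},gq)$. The normal bundle of $P\times_XQ$ in $P\times Q$ is $TX$, and the tangent bundle of the orbits is $E$. We apply \eqref{push} to the product of $\xi\in\cC(P)$ and $\eta\in\cC(Q)$, with $\dn=\mu$ and $\df=\lambda$, and call the result
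\[
\xi\circledast_\cG\eta\in\cC(P\times_\cG Q).
\]

\begin{proposition}\label{fusion}
The actions of bisections extend to a faithful normal anti-representation $\pi_P$ and a faithful normal representation $\pi_Q$ of $\VN(\cG)$. For $a\in\cC(\cG)$ and all square integrable $\xi$ and $\eta$,
\[
\pi_Q(\Op(a))\eta=a\circledast_\cG\eta,\qquad \pi_P(\Op(a)^*)\xi=\xi\circledast_\cG Ja
\]
almost everywhere. The elements of $\cC(P)$ and $\cC(Q)$ are bounded vectors, and $\xi\otimes\eta\mapsto\xi\circledast_\cG\eta$ extends to a unitary $L^2(P)\rt{\pi_P}{\pi_Q}L^2(Q)\to L^2(P\times_\cG Q)$.
\end{proposition}

Compare \cite{La}. We give a proof in \S\ref{ss:fusion}.

\subsection{Measured quantum groupoids}\label{ss:mqg}

Let $\cM$ be a von Neumann algebra on $\cH$. Let $\alpha\colon N\to\cM$ be a representation and $\beta\colon N\to\cM$ an anti-representation, both faithful, normal and unital, with commuting ranges. The \textbf{fibre product} $\cM*\cM$ is the commutant of $\cM'\otimes1$ and $1\otimes\cM'$ on $\cH\rt\beta\alpha\cH$. A \textbf{Hopf bimodule} structure is an injective normal unital $*$-homomorphism $\Delta\colon\cM\to\cM*\cM$ such that
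\[
\Delta(\alpha(n))=\alpha(n)\otimes1,\qquad\Delta(\beta(n))=1\otimes\beta(n),\qquad(\Delta*\id)\Delta=(\id*\Delta)\Delta .
\]
Here $\Delta*\id$ and $\id*\Delta$ are characterized by
\begin{equation}\label{star}
(\Delta*\id)(\Xi)\,(I\otimes1)=(I\otimes1)\,\Xi,\qquad(\id*\Delta)(\Xi)\,(1\otimes I)=(1\otimes I)\,\Xi
\end{equation}
for all bounded operators $I$ such that $Im=\Delta(m)I$ for all $m\in\cM$.

\begin{definition}[{\cite{Le}, \cite[\S3]{En}}]
A \textbf{measured quantum groupoid} is a Hopf bimodule with n.s.f.\ operator valued weights $T$ onto $\alpha(N)$ and $T'$ onto $\beta(N)$, and an n.s.f.\ weight $\nu$ on $N$, such that $\Phi=\nu\circ\alpha^{-1}\circ T$ and $\Psi=\nu\circ\beta^{-1}\circ T'$ satisfy the following conditions.
\begin{enumerate}
\item[(Q1)] $\Phi(\ell_v^*\Delta(m)\ell_v)=\langle T(m)v,v\rangle$ if $m\ge0$, $T(m)$ is bounded and $v$ is $\beta$-bounded.
\item[(Q2)] $\Psi(r_v^*\Delta(m)r_v)=\langle T'(m)v,v\rangle$ if $m\ge0$, $T'(m)$ is bounded and $v$ is $\alpha$-bounded.
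\item[(Q3)] The modular groups of $\Phi$ and $\Psi$ commute.
\end{enumerate}
\end{definition}

Conditions (Q1) and (Q2) express the left invariance of $T$ and the right invariance of $T'$; they do not depend on $\nu$. For $N=\mathbb C$ one recovers the locally compact quantum groups of \cite{KV}.

Suppose that $\cH$ is the GNS space of $\Phi$, and put $\hat\beta(n)=J\alpha(n^*)J$. Write $\fN_T$ for the set of $m$ with $T(m^*m)$ bounded. The following holds for any n.s.f.\ operator valued weight \cite[\S2]{En}: if $m\in\fN_T\cap\fN_\Phi$, then $\Lambda(m)$ is $\hat\beta$-bounded, and
\begin{equation}\label{norm}
\|\Lambda(m)\otimes v\|^2=\langle T(m^*m)v,v\rangle\qquad\text{in }\cH\rt{\hat\beta}\alpha\cH .
\end{equation}

\begin{theorem}[{\cite{Le}; see \cite[\S3]{En}}]\label{lesieur}
For a measured quantum groupoid there is a unique unitary $U\colon\cH\rt{\hat\beta}\alpha\cH\to\cH\rt\beta\alpha\cH$ such that
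\begin{equation}\label{fund}
\ell_\xi^*\,U(\Lambda(m)\otimes v)=\Lambda(\ell_\xi^*\Delta(m)\ell_v)
\end{equation}
for $m\in\fN_T\cap\fN_\Phi$ and $\beta$-bounded $v$ and $\xi$. The operators $r_\eta^*U\ell_\zeta$ generate $\cM$. The operators $\ell_\xi^*Ur_\eta$ generate a von Neumann algebra $\widehat\cM$. With $\widehat\Delta(m)=U^*(m\otimes1)U$, the Hopf bimodule $(N,\widehat\cM,\alpha,\hat\beta,\widehat\Delta)$ underlies a measured quantum groupoid, the \textbf{Pontryagin dual}.
\end{theorem}

Here $\eta$, $\xi$ and $\zeta$ range over the vectors bounded for $\alpha$, $\beta$ and $\hat\beta$. We call $U$ the \textbf{fundamental unitary}. Its adjoint, followed by the flip, is the pseudo-multiplicative unitary of \cite{Le}, which satisfies the pentagon equation.

\section{Main theorem and examples}\label{s:main}

We first construct the fundamental unitary and state the main theorem. We then identify the classical limit, and derive the results on quantum groups and on matched pairs.

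\subsection{The pentagonal transformation and the main result}

Let $(S;G,V;M)$ be a double Lie groupoid, and put
\[
\cH=L^2(S),\qquad N=\VN(K),\qquad\cM=\VN(S_\vv).
\]
By Lemma \ref{cuts} and Proposition \ref{fusion}, the actions $\triangleright$, $\triangleleft$ and $\blacktriangleleft$ define a representation $\alpha$ and anti-representations $\beta$ and $\hat\beta$ of $N$ on $\cH$.

Choose smooth positive densities $\mu$, $\lambda_A$, $\lambda_B$ and $\lambda_C$ on $TM$, $A$, $B$ and $C$. Let $\lambda_A^o$ be the left invariant measures on the target fibres of $G$ defined by $\lambda_A$. Define
\begin{equation}\label{haar}
\mu_G=\int_M\lambda_A^o\,d\mu(o),\qquad\lambda_\Omega=t^*\lambda_C\otimes s^*\lambda_B,
\end{equation}
using \eqref{coreseq} for the second density. Let $\nu$ be the weight on $N$ given by the Haar datum $(\mu,\lambda_C)$, and $\Phi$ the weight on $\cM$ given by $(\mu_G,\lambda_\Omega)$.

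Consider the manifolds
\begin{align*}
Z&=\{(x,y):\nea(x)=\nw(y)\}/K,&(x,y)&\sim(x\triangleleft k^{-1},k\triangleright y),\\
Z'&=\{(z,x):\sw(z)=\nw(x)\}/K,&(z,x)&\sim(z\blacktriangleleft k^{-1},k\triangleright x).
\end{align*}
Proposition \ref{fusion} identifies $L^2(Z)$ with $\cH\rt\beta\alpha\cH$, and $L^2(Z')$ with $\cH\rt{\hat\beta}\alpha\cH$.

\begin{lemma}\label{pent}
As $(c,x,y)$ ranges over the triples of squares with $\eb c=\et x$ and $\er c=\el y$, the rule
\[
F[\,c|y,\;x\,]=[\,c/x,\;y\,]\qquad\qquad
\begin{array}{|c|c}\hline c&\multicolumn{1}{c|}{y}\\ \hline x&\\ \cline{1-1}\end{array}
\]
defines a transformation $F$ from $Z'$ to $Z$. The induced operator $U\colon L^2(Z')\to L^2(Z)$ is unitary if and only if $S$ is almost full.
\end{lemma}

\begin{proof}
Let $\mathbb L$ be the manifold of these triples. Put $p(c,x,y)=[c|y,x]$ and $q(c,x,y)=[c/x,y]$. There are two commuting actions of $K$ on $\mathbb L$, which send $(c,x,y)$ to
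\[
(c\triangleleft k^{-1},\,x,\,k\triangleright y)\qquad\text{and}\qquad(c\blacktriangleleft k^{-1},\,k\triangleright x,\,y).
\]
By Lemma \ref{cuts}, the orbits of the first are the fibres of $(c,x,y)\mapsto(c|y,x)$. This map carries the second action to the one defining $Z'$. So the fibres of $p$ are the joint orbits.

Substituting $z=c|y$ shows that $(c,x,y)\mapsto(z,x)$ is the pullback of the submersion $(\el,\eb)\colon S\to V\times_MG$ along the surjective submersion $(z,x)\mapsto(\el z,\et x)$. Hence $p$ is a submersion, and its image is conull if and only if $S$ is almost full.

Transposition exchanges $p$ and $q$, and it exchanges the two actions. So $p$ and $q$ are submersions with the same fibres, and the lemma follows.
\end{proof}

Let $w$ be a square which has a cut $w_1|w_2$ over $(\et x,\et y)$. We write
\begin{equation}\label{act}
w\cdot[x,y]=[\,w_1/x,\;w_2/y\,]\in Z ;
\end{equation}
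this is well defined by Lemma \ref{partial}. For a local bisection $\fb$ of $S_\vv$, put $\fb_Z[x,y]=\fb(\et x\,\et y)\cdot[x,y]$ wherever this makes sense.

Let $\hat J$ be the modular conjugation of $S_\hh$, and put $R(m)=\hat Jm^*\hat J$.

\begin{theorem}\label{main}
Let $(S;G,V;M)$ be an almost full double Lie groupoid with core $K$. For $m\in\cM=\VN(S_\vv)$ put $\Delta(m)=U(m\otimes1)U^*$.
\begin{enumerate}
\item $(\VN(K),\cM,\alpha,\beta,\Delta)$ is a Hopf bimodule. For each local bisection $\fb$, the operator $\Delta(u_\fb)$ is induced by $\fb_Z$.
\item There is a unique n.s.f.\ operator valued weight $T$ with $\Phi=\nu\circ\alpha^{-1}\circ T$. With $T$, $T'=RTR$ and $\nu$, this Hopf bimodule is a measured quantum groupoid, and its fundamental unitary is $U$.
\item The Hopf bimodule of its Pontryagin dual is the one attached to $S^{\mathsf T}$. In particular, $\widehat\cM=\VN(S_\hh)$.
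\end{enumerate}
\end{theorem}

The proof occupies Section \ref{s:proof}. By Lemma \ref{pent}, the hypothesis cannot be weakened for this construction.

\begin{example}
\begin{enumerate}
\item If $V=M$ and $S=G$, the two algebras are $L^\infty(G)$ and $\VN(G)$, with their usual coproducts.
\item If $M$ is a point and $K$ is trivial, then $F$ is a pentagonal transformation as in \cite{BS98}, up to a flip, and $\cM$ is the bicrossed product.
\item For any Lie groupoid $K$, the pair groupoid $K\times K$ is a full double Lie groupoid with core $K$. So every algebra $\VN(K)$ occurs as a base.
\item Strict Lie $2$-groupoids are the double Lie groupoids with $V=M$. They are always full, so the theorem applies to all of them.
\end{enumerate}
\end{example}

\subsection{The classical limit}

A compactly supported section $X$ of $\Omega$ gives bisections $\exp\tau X$ of $S_\vv$. Let $\mathsf p\colon T^*S\to\Omega^*$ be the map which evaluates a covector on right invariant vector fields. The generator of $u_{\exp\tau X}$ is the Lie derivative along a vector field, and the symbol of this vector field is $\langle\mathsf p(\cdot),X\rangle$. In this way functions on $G$ and sections of $\Omega$ quantize the basic and linear functions on $\Omega^*$, and their commutators correspond to the Poisson bracket. The coproduct corresponds to the multiplication \eqref{dualmult}.

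\begin{proposition}\label{symbol}
For $f\in L^\infty(G)$, the operator $\Delta(f)$ is multiplication by $f(\et x\,\et y)$. The transformations which induce $\Delta(u_{\exp\tau X})$ have as derivative at $\tau=0$ a vector field $X_Z$ with the following property. If $(\varsigma_1,\varsigma_2)\in T_x^*S\times T_y^*S$ restricts to the pullback of $\varsigma\in T^*_{[x,y]}Z$, then $\mathsf p(\varsigma_1)$ and $\mathsf p(\varsigma_2)$ are composable, and
\[
\langle\varsigma,X_Z\rangle=\langle\mathsf p(\varsigma_1)\,\mathsf p(\varsigma_2),X\rangle .
\]
\end{proposition}

\begin{proof}
The first claim follows from Theorem \ref{main}(1) for open sets of units. Differentiating \eqref{act} shows that $X_Z[x,y]$ is represented by the right translates of $X_1$ and $X_2$, for any factorization $X(\et x\,\et y)=X_1|X_2$. By Lemma \ref{cuts}, the pairs with $X_1|X_2=0$ give the directions of the $K$-orbit of $(x,y)$, and $(\varsigma_1,\varsigma_2)$ annihilates these. Now apply \eqref{dualmult}.
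\end{proof}

The same holds for $S^{\mathsf T}$. In this sense the duality in Theorem \ref{main} quantizes the duality of \S\ref{ss:dual}, and hence the Lie bialgebroid which defines $D$.

\subsection{Locally compact quantum groups}

\begin{corollary}\label{qg}
Let $S$ be almost full, and suppose that $\VN(K)$ is a type I factor. Then $\Delta$ makes $\cM_0=\cM\cap\alpha(N)'\cap\beta(N)'$ a locally compact quantum group.
\end{corollary}

\begin{proof}
Write $N=B(\cK)$. Then $\cH=\cK\otimes\cH_0\otimes\bar\cK$ and $\cM=B(\cK)\bar\otimes\cM_0\bar\otimes B(\bar\cK)$. Form the relative tensor product with respect to the trace. Contracting the two inner factors identifies it with $\cK\otimes\cH_0\otimes\cH_0\otimes\bar\cK$, and identifies $\cM*\cM$ with $B(\cK)\bar\otimes\cM_0\bar\otimes\cM_0\bar\otimes B(\bar\cK)$. The Hopf bimodule axioms say that $\Delta=\id\otimes\Delta_0\otimes\id$, with $\Delta_0$ coassociative.

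By Lemma \ref{mod} below, $\sigma^\Phi$ preserves both type I factors. A weight whose modular group preserves a type I tensor factor is a tensor product weight. Thus $T=\id\otimes\varphi\otimes\psi$, for n.s.f.\ weights $\varphi$ on $\cM_0$ and $\psi$ on $B(\bar\cK)$.

Take $y\in\cM_0^+$ with $\varphi(y)<\infty$, take $e\ge0$ with $\psi(e)=1$, and let $v=k\otimes h\otimes\bar k$ with $\|k\|=1$. Let $p_k$ be the projection onto $\mathbb Ck$, and $\omega_h$ the vector functional of $h$. Then
\[
\ell_v^*\Delta(1\otimes y\otimes e)\ell_v=p_k\otimes(\omega_h\otimes\id)\Delta_0(y)\otimes e .
\]
So (Q1) gives $\varphi((\omega_h\otimes\id)\Delta_0(y))=\|h\|^2\varphi(y)$. Normal positive functionals are sums of vector functionals, so $\varphi$ is left invariant. The same argument with $T'$ gives a right invariant weight.
\end{proof}

\begin{remark}
Cocycle twists are included. Suppose that the circle acts freely on $S$, fixing all edges, and that $(\zeta x)|y=\zeta(x|y)=x|(\zeta y)$, and likewise for the vertical product. Then the circle is central in $K$, and it acts in the same way through $\triangleright$ and $\triangleleft$. Each of its characters therefore gives a central projection $p\in N$ such that $\alpha(p)=\beta(p)$ is central in $\cM$. The corresponding direct summand is a measured quantum groupoid over the twisted algebra $pN$. The proof of Corollary \ref{qg} applies to it when $pN$ is a type I factor.
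\end{remark}

\subsection{Double cosets and matched pairs}

The following construction is a case of the double groupoids of commuting squares; see \cite{AOT,AKR}. Let $G_0$ and $V_0$ be Lie subgroups of a Lie group $\Gamma$, not necessarily closed. Let $M\to\Gamma$ be a smooth map, which we omit from the notation, such that
\[
\epsilon\colon G_0\times M\times V_0\to\Gamma,\qquad(g,o,h)\mapsto g^{-1}oh,
\]
is a submersion with conull image. The groupoids $G=M\times G_0\times M$ and $V=M\times V_0\times M$ map to $\Gamma$ by $(o,g,o')\mapsto g$ and $(o,h,o')\mapsto oho'^{-1}$. Let $S$ consist of the squares of edges whose image in $\Gamma$ commutes. With labels $g,g',h,h'$ on the top, bottom, left and right edges, the condition is
\[
g^{-1}o_\nw h=o_\nea\,\bigl(g'o_\se h'^{-1}\bigr)^{-1}o_\sw .
\]
The right side is a submersion $G\times_MV\to\Gamma$, and the double source map is the pullback of $\epsilon$ along it. So $S$ is an almost full double Lie groupoid. Its core is the pullback to $M$ of the action groupoid of $G_0\times V_0$ on $\Gamma$.

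\begin{corollary}\label{mp}
Let $(\mathfrak g,\mathfrak h)$ be any matched pair of finite-dimensional real Lie algebras. There is an almost full double Lie groupoid, with countable base and discrete core, whose double Lie algebroid at one point of the base is $(\mathfrak g,\mathfrak h)$. It defines a measured quantum groupoid whose base is a countable product of von Neumann algebras of discrete groups.
\end{corollary}

\begin{proof}
Let $\Gamma$ be a connected Lie group with Lie algebra $\mathfrak g\bowtie\mathfrak h$. Let $G_0$ and $V_0$ be the connected subgroups with Lie algebras $\mathfrak g$ and $\mathfrak h$. The double coset of $o$ is open if and only if $\operatorname{Ad}_o\mathfrak h$ is complementary to $\mathfrak g$. This fails on the zero set of a real analytic function which is nonzero at $1$. So the open double cosets have conull union, and there are countably many.

Let $M$ be a set of representatives containing $1$, with the discrete topology. Then $\epsilon$ is a local diffeomorphism with conull image. The core is the disjoint union of the discrete groups $G_0\cap oV_0o^{-1}$. The squares with all vertices equal to $1$ are the solutions of $gh'=hg'$, and their double Lie algebroid is the given matched pair.
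\end{proof}

Taking $M=\{1\}$ in the construction and using Corollary \ref{qg}, we get the following.

\begin{corollary}\label{factor}
Let $G_0$ and $V_0$ be closed subgroups of a Lie group, such that $G_0V_0$ is open and conull. If $\VN(G_0\cap V_0)$ is a type I factor, then these data define a locally compact quantum group $(\cM_0,\Delta_0)$.
\end{corollary}

When the intersection is trivial, this is the bicrossed product. At the other extreme, $G_0=V_0=\Gamma$, the hypothesis is the one used in \cite{BGNT} to produce Galois objects in the sense of \cite{DC}. For the analogous situation with finite groups, see \cite{Os}. Here is an intermediate case.

\begin{example}
Let $\Gamma=PGL_3(\mathbb F)$, with $\mathbb F=\mathbb R$ or $\mathbb C$. Define $G_0$ by $a_{31}=a_{32}=0$, and $V_0$ by $a_{12}=a_{13}=0$. These subgroups contain opposite Borel subgroups, so $G_0V_0$ is open and conull. Their intersection consists of the classes of the matrices
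\[
\begin{pmatrix}a&0&0\\ b&1&c\\0&0&d\end{pmatrix},
\]
and is isomorphic to $(\mathbb F\rtimes\mathbb F^*)^2$. By Fourier transform, $\VN(\mathbb F\rtimes\mathbb F^*)\cong L^\infty(\mathbb F)\rtimes\mathbb F^*\cong B(L^2(\mathbb F^*))$. So Corollary \ref{factor} applies.
\end{example}

\section{Proof of the main theorem}\label{s:proof}

We check the algebraic identities on local bisections, where they become identities between maps. The invariance of the Haar weight requires a comparison of densities, which is made in Lemma \ref{key}.

\subsection{Integration along fibres}\label{ss:fusion}

\begin{lemma}\label{compose}
On nonnegative half-densities, the operation \eqref{push} with data $(Y_1,\pi_1,\dn_1,\df_1)$, followed by the one with data $(Y_2,\pi_2,\dn_2,\df_2)$, is the operation with data
\[
Y=\pi_1^{-1}(Y_2),\qquad\pi=\pi_2\pi_1,\qquad\dn=\dn_1\dn_2,\qquad\df=\df_1\df_2 .
\]
The products are formed with the exact sequences $0\to\cN_2\to\cN\to\cN_1\to0$ and $0\to\cF_1\to\cF\to\cF_2\to0$.
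\end{lemma}

\begin{proof}
Both operations decompose a half-density along the flag $\cF_1\subset\cF\subset TY\subset TY_1\subset TP$. So they have the same integrand, and Tonelli's theorem applies.
\end{proof}

\begin{proof}[Proof of Proposition \ref{fusion}]
Write $\circledast$ for $\circledast_\cG$. Its definition is symmetric in $P$ and $Q$, when left and right actions are exchanged by inversion. So each assertion need only be proved on one side.

The elements $\xi\circledast\eta$ span a dense subspace. Indeed, each element of $\cC(P\times_\cG Q)$ is the image under \eqref{push} of an element of $\cC(P\times Q)$. The latter is a uniform limit of sums of products, with supports in a fixed compact set.

The bundle of densities along the fibres $P_x$ of the moment map descends to $P/\cG$. So there is an invariant smooth family of positive densities $\kappa_x$ on these fibres. Choose a positive density $n$ on $Q/\cG$. We trivialize half-densities on $P$ using $\mu$ and $\kappa$, on $Q$ using $n$ and the measures $\lambda_x$ on the orbits, and on $P\times_\cG Q$ using $n$ and $\kappa$. For $p$ and $q$ over $x$, the definition then reads
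\begin{equation}\label{explicit}
(\xi\circledast\eta)[p,q]=\int\xi(pg^{-1})\,\eta(gq)\,d\lambda_x(g).
\end{equation}
For $\xi,\xi'\in\cC(P)$ put $f(g)=\int\overline{\xi'(p)}\,\xi(pg)\,d\kappa_{t(g)}(p)$. By properness, $f\in\cC(\cG)$. By invariance of $\kappa$,
\[
\int\xi(pg^{-1})\overline{\xi'(pg'^{-1})}\,d\kappa_x(p)=f(g'g^{-1}),
\]
and therefore
\begin{equation}\label{inner}
\langle\xi\circledast\eta,\xi'\circledast\eta'\rangle=\langle f\circledast\eta,\eta'\rangle .
\end{equation}

Take $Q=\cG$ in \eqref{inner}. Then $\zeta\mapsto\xi\circledast\zeta$ is a bounded operator $\Theta'_\xi\colon L^2(\cG)\to L^2(P)$, and $\Theta_{\xi'}^{\prime*}\Theta'_\xi=\Op(f)$. These operators intertwine the right actions of bisections, and their ranges are total. So $L^2(P)$ embeds equivariantly in a multiple of $L^2(\cG)$, and the action of bisections extends to a normal anti-representation $\pi_P$.

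The functions $f$ span a dense subspace of $\cC(\cG)$. This follows by the approximation argument above, since $(p,g)\mapsto(p,pg)$ is a closed embedding and $(p,g)\mapsto g$ is a surjective submersion. If $\pi_P(m)=0$, then $\Op(f)Jm^*J=0$ for all these $f$, so $m=0$. Thus $\pi_P$ is faithful, and by symmetry we also obtain $\pi_Q$.

On each orbit in $Q$, a bisection acts as it does on a source fibre of $\cG$. So \eqref{smear} and \eqref{explicit} give $\pi_Q(\Op(a))\eta=a\circledast\eta$. The mirror image of this formula is $\pi_P(\Op(a)^*)\xi=\xi\circledast Ja$. With (H1), it shows that $\xi\in\cC(P)$ is bounded and that $\Theta_\xi=\Theta'_\xi$. Likewise the elements of $\cC(Q)$ are bounded. Now \eqref{inner} says that $\xi\otimes\eta\mapsto\xi\circledast\eta$ preserves inner products, and both families of vectors are total.
\end{proof}

\begin{remark}\label{natural}
The definition of $\circledast$ is natural for equivariant transformations. So if an operator on $L^2(P)$ is induced by such a transformation, its tensor product with $1$ is induced by the corresponding transformation of $P\times_\cG Q$. The same holds for $Q$.

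A free and proper action on one factor, commuting with the action of $\cG$, induces a free and proper action on $P\times_\cG Q$. To see this for $Q$, note that over a local section $O\to P$ of $P\to P/\cG$ the quotient is $O\times_XQ$. In our applications the moment map is a vertex or an edge of one square, so the induced action is principal and Proposition \ref{fusion} can be iterated. The canonical unitaries which rebracket or reorder a triple product are then induced by the evident identifications of quotients. Indeed, by Lemma \ref{compose}, both send an elementary tensor to the same double integral.
\end{remark}

\subsection{The coproduct}

From now on $S$ is almost full. Bisections of $K$ act through $\triangleright$ and $\triangleleft$ as bisections of $S_\vv$, so $\alpha(N)$ and $\beta(N)$ lie in $\cM$. They commute with each other. The definitions of the reflected actions give
\begin{equation}\label{JJ}
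\hat\beta(n)=J\alpha(n^*)J,\qquad\beta(n)=\hat J\alpha(n^*)\hat J ,
\end{equation}
where $J$ is the modular conjugation of $S_\vv$. So $\hat\beta$ agrees with the anti-representation of \S\ref{ss:mqg}.

\begin{lemma}\label{partial}
The edge $\et x\,\et y$, the existence of $w\cdot[x,y]$ and its value depend only on $w$ and the class $[x,y]$. Suppose that $F[z,x']=[x,y]$. Then $\et z=\et x\,\et y$, and
\begin{equation}\label{equiv}
F[w/z,x']=w\cdot[x,y],
\end{equation}
each side being defined if and only if the other is.
\end{lemma}

\begin{proof}
By Lemma \ref{cuts}, changing the cut in \eqref{act} moves $(w_1/x,w_2/y)$ within its $K$-orbit. Any other representative of $[x,y]$ is $(e_1/x,e_2/y)$, where $e_1=1_{\et x}\triangleleft k^{-1}$ and $e_2=k\triangleright1_{\et y}$. Here $e_1|e_2=1_{\et x\,\et y}$. So the product of the top edges is unchanged, and $(w_1/e_1^\vv)|(w_2/e_2^\vv)$ is a cut for the new representative which gives the same result.

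For \eqref{equiv}, choose representatives with $z=c|y$ and $x=c/x'$. A cut $w_1|w_2$ of $w$ gives $w/z=(w_1/c)|(w_2/y)$, so that $F[w/z,x']=[w_1/x,w_2/y]$. Conversely, if $F[w/z,x']$ is defined, then $w/z=c'|y'$ with $\eb c'=\eb c$. In that case $(c'/c^\vv)|(y'/y^\vv)$ is a cut of $w$.
\end{proof}

\begin{proposition}\label{hopf}
Part {\rm(1)} of Theorem \ref{main} holds.
\end{proposition}

\begin{proof}
The algebra $\cM$ commutes with $\hat\beta(N)$, and $\alpha$ is faithful. So $m\mapsto m\otimes1$ is a well defined injective normal unital $*$-homomorphism, and the same is true of $\Delta$.

The map $\fb_Z$ is a transformation, with inverse $(\fb^{-1})_Z$. By Remark \ref{natural}, $u_\fb\otimes1$ is induced by $[z,x]\mapsto[\fb(\et z)/z,x]$. By \eqref{equiv}, the conjugate of this transformation by $F$ is a restriction of $\fb_Z$. Since $F$ has conull domain and image, the domain of the conjugate is conull in $\{[x,y]:\et x\,\et y\in s(\fb)\}$. Hence $\Delta(u_\fb)$ is induced by $\fb_Z$.

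The transformation $\fb_Z$ commutes with attaching a square below $x$ or below $y$. Such attachments, by bisections, generate $\cM'\otimes1$ and $1\otimes\cM'$. So $\Delta(\cM)\subset\cM*\cM$.

The squares $k\triangleright1_{g_1g_2}$ and $1_{g_1g_2}\triangleleft k$ have the cuts $(k\triangleright1_{g_1})|1_{g_2}$ and $1_{g_1}|(1_{g_2}\triangleleft k)$. This gives $\Delta(\alpha(n))=\alpha(n)\otimes1$ and $\Delta(\beta(n))=1\otimes\beta(n)$ for bisections of $K$, and hence for all $n$.

It remains to prove coassociativity on $u_\fb$. Put $\Xi=\Delta(u_\fb)$. The operators $I=Ur_v$ satisfy $Im=\Delta(m)I$ and have total ranges. So \eqref{star} gives
\[
(\Delta*\id)(\Xi)=(U\otimes1)\,\Xi_{13}\,(U\otimes1)^*,\qquad
(\id*\Delta)(\Xi)=(1\otimes U)\,\Xi_{12}\,(1\otimes U)^* .
\]
By Remark \ref{natural}, all the operators on the right are induced by transformations. The operator $\Xi_{13}$ acts on $[[z,x],x_3]$ by applying $\fb_Z$ to $[z,x_3]$. The operator $\Xi_{12}$ acts on $[x_1,[z,x]]$ by applying $\fb_Z$ to $[x_1,z]$. This makes sense because $\fb_Z$ commutes with $\blacktriangleleft$ on each square.

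Both composites are defined at almost every point $[x_1,x_2,x_3]$ of $S\times_KS\times_KS$ for which $w=\fb(\et x_1\,\et x_2\,\et x_3)$ is defined. By \eqref{equiv}, both send such a point to
\[
[\,w_1/x_1,\;w_2/x_2,\;w_3/x_3\,],
\]
for some factorization $w=w_1|w_2|w_3$ with $\eb w_i=\et x_i$. Applying Lemma \ref{cuts} twice shows that this class does not depend on the factorization. So the two operators are equal.
\end{proof}

\subsection{The Haar weights}

\begin{lemma}\label{mod}
We have $\sigma^\Phi_\tau\circ\alpha=\alpha\circ\sigma^\nu_\tau$ and $\sigma^\Phi_\tau(\beta(N))=\beta(N)$.
\end{lemma}

\begin{proof}
Let $\fc$ be a local bisection of $K$. Then $\alpha(u_\fc)=u_\fb$, where $\fb(g)=\fc(t(g))|1_g$. This bisection acts on $G$ as left translation by the bisection $\et(\fc)$, which preserves the measures $\lambda_A^o$. So $\fb^*\mu_G/\mu_G=(\fc^*\mu/\mu)\circ t$. In \eqref{coreseq}, conjugation by $\fb$ acts on $C$ as conjugation by $\fc$. It acts trivially on $B$, because the right edges of $\fb$ are units. So $\fb^*\lambda_\Omega/\lambda_\Omega=(\fc^*\lambda_C/\lambda_C)\circ t$. The first claim now follows from \eqref{modular}.

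Next, $\beta(u_\fc)=u_{\fb'}$, where $\fb'(g)=1_g|e(s(g))$ for a smooth family of squares $e$. This bisection acts on $G$ as a right translation. Its Jacobian with respect to $\mu_G$ is left invariant, and so depends only on $s(g)$. Conjugation by $\fb'$ is trivial on $C$, since $\triangleright$ and $\triangleleft$ commute. On $B$ it is conjugation by the bisection $\er(e)$ of $V$. So $\delta\circ\fb'$ depends only on $s(g)$, and \eqref{modular} gives $\sigma_\tau^\Phi(u_{\fb'})\in\beta(N)$.
\end{proof}

Haagerup's theorem \cite{Ha}, \cite[IX.4]{Ta} states that, when the modular group of a weight restricts to that of a given weight on a subalgebra, the two weights are related by a unique n.s.f.\ operator valued weight. So $T$ exists and is unique.

\begin{lemma}\label{key}
For $a,v,\eta\in\cC(S)$,
\begin{equation}\label{keyeq}
\Delta(\Op(a))(v\otimes\eta)=(1\otimes\rho(\eta))\,U(a\otimes v).
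\end{equation}
\end{lemma}

\begin{proof}
We may assume $a,v,\eta\ge0$. The groupoid $S_\vv$ acts principally on $Z'$ by attaching squares above the first square, and on $Z$ by attaching squares below the second. By Proposition \ref{fusion} and Remark \ref{natural}, the claim is
\[
U\bigl(a\circledast_{S_\vv}U^*(v\circledast_K\eta)\bigr)=\bigl(U(a\circledast_Kv)\bigr)\circledast_{S_\vv}\eta .
\]
By Lemma \ref{compose}, each side is an operation \eqref{push} applied to the half-density $a(z)v(x)\eta(y)$ on $S^3$. We compare the two sets of data. Put $g=\eb z$, $g_1=\et x$ and $g_2=\et y$, and put $o_0=t(g_1)$, $o_1=t(g_2)$ and $o_2=s(g_2)$.

\smallskip
\noindent\textbf{The submanifold and the submersion.} Let
\[
Y=\{(z,x,y):\ g=g_1g_2\text{ and $z$ has a cut over }(g_1,g_2)\},\qquad\pi(z,x,y)=z\cdot[x,y].
\]
On the right side, $(z,x)$ is first sent to $F[z,x]=[z_1/x,z_2]$, and then $y$ is attached below $z_2$. So the data there are $Y$ and $\pi$. By \eqref{equiv}, the data on the left side are the open subset of $Y$ where $[x,y]$ lies in the image of $F$, and the restriction of $\pi$. This subset is conull, because $(z,x,y)\mapsto[x,y]$ is a submersion on $Y$. The difference does not affect the fibre integrals almost everywhere.

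\smallskip
\noindent\textbf{The normal densities.} The manifold $Y$ is open in the preimage of the graph $\{g=g_1g_2\}\subset G^3$ under the submersion $\eb\times\et\times\et$. Both normal densities are pulled back from this graph. We compare them by dividing $\mu_G\otimes\mu_G\otimes\mu_G$ by each, which gives two measures on the graph.

On the left side, one first imposes $s(g_1)=t(g_2)$, with density $\mu$, and then $g=g_1g_2$, with density $\mu_G$. By \eqref{haar}, the resulting measure is $d\mu_G(g_1)\,d\lambda_A^{o_1}(g_2)$. On the right side, one first imposes $t(g)=t(g_1)$ and then $g_2=g_1^{-1}g$. The resulting measure is $d\mu_G(g_1)\,d\lambda_A^{o_0}(g)$. The two measures agree by left invariance.

\smallskip
\noindent\textbf{The fibre densities.} Pairs $(w_1,w_2)$ with $\eb w_i=g_i$ and $\er w_1=\el w_2$ act by
\[
(z,x,y)\longmapsto\bigl(z/(w_1|w_2)^\vv,\;w_1/x,\;w_2/y\bigr).
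\]
This preserves $Y$ and $\pi$, since a cut $z_1|z_2$ becomes $(z_1/w_1^\vv)|(z_2/w_2^\vv)$. Differentiating at the units gives an injection of
\[
\Omega^{(2)}=\{(X_1,X_2)\in\Omega_{g_1}\times\Omega_{g_2}:\er X_1=\el X_2\}
\]
into $\cF$. Both spaces have dimension $\rk B+2\rk C$, so we may identify them.

Let $i_0\colon C_{o_0}\to\Omega^{(2)}$ and $i_1\colon C_{o_1}\to\Omega^{(2)}$ be the derivatives of
\[
k\mapsto(k|1_{g_1},\;1_{g_2})\qquad\text{and}\qquad k\mapsto(1_{g_1}\triangleleft k^{-1},\;k|1_{g_2}).
\]
The first family sends $(z,x,y)$ to $(z\blacktriangleleft k^{-1},k\triangleright x,y)$. The second sends it to $(z,x\triangleleft k^{-1},k\triangleright y)$. A general pair $(w_1,w_2)$ acts on $(z,[x,y])$ as $w_1|w_2$, and on $(F[z,x],y)$ as $w_2$. So the exact sequences of Lemma \ref{compose} are
\begin{align*}
\text{left side:}\qquad&0\to C_{o_1}\xrightarrow{\ i_1\ }\Omega^{(2)}\xrightarrow{\ X_1|X_2\ }\Omega_g\to0,\\
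\text{right side:}\qquad&0\to C_{o_0}\xrightarrow{\ i_0\ }\Omega^{(2)}\xrightarrow{\ X_2\ }\Omega_{g_2}\to0 .
\end{align*}
In each line the fibre density is the product of $\lambda_C$ and $\lambda_\Omega$.

The first surjection carries $i_0$ to the inclusion in \eqref{coreseq}, and the second carries $i_1$ to that inclusion. Moreover, $\er(X_1|X_2)=\er X_2$. By \eqref{haar}, both fibre densities are therefore equal to the product $\lambda_C\otimes\lambda_C\otimes\lambda_B$ formed with the exact sequence
\[
0\to C_{o_0}\oplus C_{o_1}\xrightarrow{\ i_0+i_1\ }\Omega^{(2)}\xrightarrow{\ \er X_2\ }B_{o_2}\to0 .\qedhere
\]
\end{proof}

\begin{proposition}\label{left}
The unitary $U$ satisfies \eqref{fund}, and $T$ satisfies {\rm(Q1)}.
\end{proposition}

\begin{proof}
Let $v,\eta\in\cC(S)$. Since $v$ is $\alpha$-bounded, (H1) extends \eqref{keyeq} to
\[
\Delta(m)(v\otimes\eta)=(1\otimes\rho(\eta))\,U(\Lambda(m)\otimes v),\qquad m\in\fN_\Phi .
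\]
If also $m\in\fN_T$, then both sides are continuous in $v$, because $\eta$ is $\alpha$-bounded and $\Lambda(m)$ is $\hat\beta$-bounded. The equation then holds for all $v\in\cH$. Let $v$ and $\xi$ be $\beta$-bounded, and apply $\ell_\xi^*$. We get
\[
\bigl(\ell_\xi^*\Delta(m)\ell_v\bigr)\eta=\rho(\eta)\,\ell_\xi^*U(\Lambda(m)\otimes v).
\]
The operator $\ell_\xi^*\Delta(m)\ell_v$ commutes with $\cM'$, so it lies in $\cM$. Now (H2) gives \eqref{fund}.

Let $m\in\fN_T$ be arbitrary. Choose a bounded sequence $e_j\in\fN_\nu$ which converges strongly to $1$, and put $m_j=m\,\alpha(e_j)\in\fN_T\cap\fN_\Phi$. By \eqref{norm}, the vectors $\Lambda(m_j)\otimes v$ form a Cauchy sequence, and the limit $\chi$ satisfies $\|\chi\|^2=\langle T(m^*m)v,v\rangle$. The last displayed equation passes to the limit, and (H2) gives
\[
\Lambda(\ell_\xi^*\Delta(m)\ell_v)=\ell_\xi^*U\chi .
\]
Choose $\xi_i$ with $\sum_i\ell_{\xi_i}\ell_{\xi_i}^*=1$. Since $\Phi$ is normal,
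\[
\Phi\bigl(\ell_v^*\Delta(m^*m)\ell_v\bigr)=\sum_i\bigl\|\Lambda(\ell_{\xi_i}^*\Delta(m)\ell_v)\bigr\|^2=\|U\chi\|^2=\langle T(m^*m)v,v\rangle .\qedhere
\]
\end{proof}

\begin{proposition}\label{right}
The operator valued weight $T'=RTR$ satisfies {\rm(Q2)}, and {\rm(Q3)} holds.
\end{proposition}

\begin{proof}
Horizontal inversion is an automorphism of $S_\vv$, so $\hat Ju_\fb\hat J=u_{\fb^\hh}$. Hence $R$ is an anti-automorphism of $\cM$. By \eqref{JJ} it satisfies $R\alpha=\beta$. So $T'$ is an n.s.f.\ operator valued weight onto $\beta(N)$, and $\Psi=\Phi\circ R$. Also, $\hat J$ exchanges the $\alpha$-bounded and the $\beta$-bounded vectors.

The map $(x,y)\mapsto(y^\hh,x^\hh)$ commutes with the action of $K$ which defines $Z$. Followed by complex conjugation, it induces an antiunitary involution $\hat J_2$ of $L^2(Z)$, and $\hat J_2(v\otimes\eta)=\hat J\eta\otimes\hat Jv$. Since $(w_1|w_2)^\hh=w_2^\hh|w_1^\hh$, this map conjugates $\fb_Z$ into $(\fb^\hh)_Z$. Therefore $\hat J_2\Delta(m)\hat J_2=\Delta(\hat Jm\hat J)$ for all $m\in\cM$.

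Let $v$ be $\beta$-bounded and put $v'=\hat Jv$, so that $r_{v'}=\hat J_2\ell_v\hat J$. Let $m\ge0$, with $T(m)$ bounded. Then $r_{v'}^*\Delta(Rm)r_{v'}=R(\ell_v^*\Delta(m)\ell_v)$. By (Q1),
\[
\Psi\bigl(r_{v'}^*\Delta(Rm)r_{v'}\bigr)=\langle T(m)v,v\rangle=\langle T'(Rm)v',v'\rangle .
\]
This is (Q2).

The group $\sigma^\Phi$ is implemented by multiplication by the functions $\delta^{i\tau}$ on $S$. Conjugation by $\hat J$ preserves multiplication operators. So $\sigma^\Psi_\tau=R\sigma^\Phi_{-\tau}R$ is also implemented by multiplication operators, and the two groups commute.
\end{proof}

Propositions \ref{left} and \ref{right} prove part (2) of Theorem \ref{main}.

\subsection{Duality}

We finish by proving part (3). The transpose $S^{\mathsf T}$ is almost full, so parts (1) and (2) apply to it, with the same densities $\mu$ and $\lambda_C$. It has the same $\cH$, $N$, $\nu$ and $\alpha$ as $S$. The anti-representations $\beta$ and $\hat\beta$ are exchanged, and so are $Z$ and $Z'$. The formula of Lemma \ref{pent} shows that the transformation attached to $S^{\mathsf T}$ is $F^{-1}$.

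Thus $\VN(S_\hh)$ is a measured quantum groupoid with fundamental unitary $U^*$ and coproduct $m\mapsto U^*(m\otimes1)U$. By Theorem \ref{lesieur} for $S^{\mathsf T}$, it is generated by the operators $r_\eta^*U^*\ell_\xi$, where $\eta$ is $\alpha$-bounded and $\xi$ is $\beta$-bounded. These are the adjoints of the operators $\ell_\xi^*Ur_\eta$ which generate $\widehat\cM$. So $\widehat\cM=\VN(S_\hh)$, and the coproduct of $S^{\mathsf T}$ is $\widehat\Delta$. This completes the proof of Theorem \ref{main}. \qed

\end{document}
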